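\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Lf}{\mathsf{L}}
\newcommand{\Df}{\mathsf{D}}
\newcommand{\CC}{\mathsf{CC}}
\newcommand{\KW}{\mathsf{KW}}
\newcommand{\XOR}{\mathsf{XOR}}
\newcommand{\MAJ}{\mathsf{MAJ}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\proj}{proj}

\title{Strong Composition of XOR and an Arbitrary Function:\\ A Tight Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Karchmer--Raz--Wigderson (KRW) conjecture says that formula depth adds up under composition of Boolean functions. It would yield the first superlogarithmic depth lower bounds for explicit functions. A necessary step toward it is the same statement for the strong composition $\KW_f\circledast\KW_g$ of Karchmer--Wigderson games, in which the answer must come from a row where the values of $g$ differ.

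For the outer function $\XOR_m$, Chukhin, Kulikov, and Mihajlin proved that a protocol needs $m^{2-o(1)}\Lf_{3/4}(g)$ leaves. Here $g$ is a nearly balanced function of $\log m$ variables, and $\Lf_{3/4}(g)$ is the formula size needed to approximate it.

We settle this case for every inner function. For all $m$ and all non-constant $g$, on any number of variables, the optimal number of leaves is $\Theta(m^2\Lf(g))$, where $\Lf(g)$ is the exact formula size and the constants are absolute. The optimal depth is $\Df(g)+2\log m\pm O(\log\log m)$, where $\Df(g)$ is the formula depth. The lower bounds extend to every outer function, with the spectral form of Khrapchenko's bound in place of $m^2$. For monotone formulas they hold for the standard composition.

The main tool is an inequality for covers of a product set whose factors carry arbitrary monotone subadditive set functions. It allows us to use the complexity of the inner game as if it were a probability measure.
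\end{abstract}

\section{Introduction}

The best depth lower bound for De Morgan formulas computing an explicit function of $n$ variables is $(3-o(1))\log n$. It is due to H{\aa}stad~\cite{Has98}, with a refinement by Tal~\cite{Tal14}. Karchmer, Raz, and Wigderson~\cite{KRW95} proposed to go further by studying composition. Given $f\colon\{0,1\}^m\to\{0,1\}$ and $g\colon\{0,1\}^n\to\{0,1\}$, let
\[(f\diamond g)(X)=f(g(X_1),\dots,g(X_m)),\]
where $X_1,\dots,X_m$ are the rows of an $m\times n$ matrix $X$. Write $\Df$ for formula depth and $\Lf$ for formula size. The KRW conjecture is that $\Df(f\diamond g)\approx\Df(f)+\Df(g)$, and it implies $\mathsf{P}\not\subseteq\mathsf{NC}^1$. Its size version is $\Lf(f\diamond g)\approx\Lf(f)\Lf(g)$.

Both versions are statements about communication. In the Karchmer--Wigderson game $\KW_f$, Alice holds $a\in f^{-1}(1)$, Bob holds $b\in f^{-1}(0)$, and they look for a coordinate where $a$ and $b$ differ. Let $\CC(\cdot)$ and $\Lf(\cdot)$ denote the least depth and the least number of leaves of a protocol. Then $\CC(\KW_f)=\Df(f)$ and $\Lf(\KW_f)=\Lf(f)$~\cite{KW90}. The obvious protocol for $\KW_{f\diamond g}$ uses $\KW_f$ to choose a row and then solves $\KW_g$ in that row. The conjecture says that little can be saved over this protocol.

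The conjecture is known, up to lower-order terms, when the inner function is parity~\cite{Has98,DM18}. Filmus, Meir, and Tal~\cite{FMT23} extended this to inner functions whose Khrapchenko or unweighted adversary bound is tight. For monotone formulas, de Rezende et al.~\cite{RMNPR24} proved it for inner functions whose hardness comes from lifting theorems. Other results replace one or both games by the universal relation $U$, in which the players are only promised that their strings differ. They cover $U\diamond U$~\cite{EIRS01}, $\KW_f\diamond U$~\cite{GMWW17}, and $U\diamond\KW_g$~\cite{MS21,Wu23}. For the last of these, Chukhin, Kulikov, Mihajlin, and Smal~\cite{CKMS26} recently proved $\CC(U_m\diamond\KW_g)\ge m+n-O(\log n)$ for almost all $g$ and all $m\le n^2$.

A different relaxation keeps the inputs and restricts the answers. In the \emph{strong composition} $\KW_f\circledast\KW_g$, the players hold $X\in(f\diamond g)^{-1}(1)$ and $Y\in(f\diamond g)^{-1}(0)$. They must output $(i,j)$ with $X_{i,j}\ne Y_{i,j}$ and $g(X_i)\ne g(Y_i)$. The obvious protocol still works, and the KRW conjecture implies that it is still nearly optimal. Two lower bounds are known. The first is meaningful for very hard outer functions.

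\begin{theorem}[Meir~\cite{Meir25}]\label{thm:meir}
For some constant $\gamma>0.04$ the following holds. Given a non-constant $f\colon\{0,1\}^m\to\{0,1\}$ and $n\ge1$, there is $g\colon\{0,1\}^n\to\{0,1\}$ with
\[\CC(\KW_f\circledast\KW_g)\ge\log\Lf(f)+n-(1-\gamma)m-O(\log(mn)).\]
\end{theorem}

The second concerns the outer parity and is our starting point. Let $\Lf_{3/4}(g)$ be the least size of a formula that is equal to $g$ on at least three quarters of the inputs.

\begin{theorem}[Chukhin, Kulikov, and Mihajlin~\cite{CKM25}]\label{thm:ckm}
If $g\colon\{0,1\}^{\log m}\to\{0,1\}$ takes each value on at least a $0.49$ fraction of its inputs, then
\[\Lf(\KW_{\XOR_m}\circledast\KW_g)\ge m^{2-o(1)}\,\Lf_{3/4}(g).\]
\end{theorem}

\subsection{Our Result}

We show that the obvious protocol for $\KW_{\XOR_m}\circledast\KW_g$ has optimal size up to a constant factor, whatever $g$ is. Its depth is optimal up to an additive $O(\log\log m)$.

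\begin{corollary}\label{cor:xor}
For all $m,n\ge1$ and every non-constant $g\colon\{0,1\}^n\to\{0,1\}$,
\begin{gather*}
\tfrac1{24}\,m^2\,\Lf(g)\le\Lf(\KW_{\XOR_m}\circledast\KW_g)\le\tfrac98\,m^2\,\Lf(g),\\
\Df(g)+2\log m-3\log\log(2m)-6\le\CC(\KW_{\XOR_m}\circledast\KW_g)\le\Df(g)+2\lceil\log m\rceil.
\end{gather*}
\end{corollary}

The lower bounds are a special case of a theorem about all pairs of functions. Let $\lambda(f)$ be the largest eigenvalue of the graph formed by the edges of the Boolean cube on which $f$ changes its value. Koutsoupias~\cite{Kou93} proved that $\Lf(f)\ge\lambda(f)^2$, which strengthens the bound of Khrapchenko~\cite{Khr71}. For parity, $\lambda(\XOR_m)=m$.

\begin{theorem}\label{thm:main}
For all non-constant $f\colon\{0,1\}^m\to\{0,1\}$ and $g\colon\{0,1\}^n\to\{0,1\}$,
\begin{align*}
\Lf(\KW_f\circledast\KW_g)&\ge\tfrac1{24}\,\lambda(f)^2\,\Lf(g),\\
\CC(\KW_f\circledast\KW_g)&\ge\Df(g)+2\log\lambda(f)-3\log\log(2m)-6.
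\end{align*}
\end{theorem}

Corollary~\ref{cor:xor} removes both hypotheses of Theorem~\ref{thm:ckm}: $g$ need not be balanced, and its arity is unrelated to $m$. It also replaces $m^{o(1)}$ by a constant and $\Lf_{3/4}(g)$ by $\Lf(g)$. For a random $g$ on $\log m$ variables, the number of leaves is therefore $\Theta(m^3/\log\log m)$ with probability $1-o(1)$.

For other functions the gain is polynomial. Take $n=\log m$ and $g=x_1\oplus(x_2\wedge x_3\wedge h(x_4,\dots,x_n))$ with a random $h$. This function is balanced and has $\Lf_{3/4}(g)=1$. Theorem~\ref{thm:ckm} gives $m^{2-o(1)}$ leaves, whereas Corollary~\ref{cor:xor} gives $m^{3-o(1)}$.

More generally, the size version of the conjecture holds for the strong composition whenever Khrapchenko's bound is tight for the \emph{outer} function. This mirrors the result of~\cite{FMT23} on inner functions. In the monotone world we obtain a bound on actual formulas. Write $\Lf_+$ and $\Df_+$ for monotone formula size and depth.

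\begin{corollary}\label{cor:mon}
For all non-constant monotone $f\colon\{0,1\}^m\to\{0,1\}$ and $g\colon\{0,1\}^n\to\{0,1\}$,
\[\Lf_+(f\diamond g)\ge\tfrac1{24}\lambda(f)^2\,\Lf_+(g),\qquad
\Df_+(f\diamond g)\ge\Df_+(g)+2\log\lambda(f)-3\log\log(2m)-6.\]
In particular, $\Lf_+(\MAJ_m\diamond g)\ge m^2\,\Lf_+(g)/96$ for odd $m$.
\end{corollary}

Unlike~\cite{RMNPR24}, this places no condition on $g$, but it captures only the $\lambda(f)^2$ part of the complexity of $f$. For the same reason Theorem~\ref{thm:main} is incomparable with Theorem~\ref{thm:meir}. We do not resolve the conjecture for the standard non-monotone composition $\XOR_m\diamond g$.

From~\cite{CKM25} we take the idea of running Khrapchenko's argument on blocks of matrices that share the vector of $g$-values. We also use the principle, going back to~\cite{EIRS01}, that a large subset of a block has few small projections. In~\cite{CKM25} a projection is measured by its cardinality, which is why balance and average-case hardness are needed. Fortification~\cite{DM18} and hard cores~\cite{CKMS26} turn worst-case hardness into a statement about cardinalities, but they lose a factor that grows with $n$. We instead measure a projection by the complexity of the inner game on it. This quantity is subadditive but not additive, so there is no product measure to work with. The new ingredient is a covering inequality (Lemma~\ref{lem:cover}) that serves in its place.

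\section{Notation, Known Facts, and Technical Lemmas}

Logarithms are binary, and $[m]=\{1,\dots,m\}$. For a set $Z$ of tuples, $\proj_iZ$ is the set of their $i$-th entries.

\subsection{Graphs}

Let $f\colon\{0,1\}^m\to\{0,1\}$ be non-constant. Let $E_f$ be the set of pairs $(a,b)\in f^{-1}(1)\times f^{-1}(0)$ that differ in exactly one coordinate. We call these pairs \emph{edges}, and we call that coordinate the \emph{direction} of the edge. Each string lies on at most one edge of each direction. The largest eigenvalue of this bipartite graph is
\begin{equation}\label{eq:lambda}
\lambda(f)=\max_{\alpha,\beta}\sum_{(a,b)\in E_f}\alpha_a\beta_b,
\end{equation}
where $\alpha$ and $\beta$ range over nonnegative vectors of Euclidean norm one, indexed by $f^{-1}(1)$ and $f^{-1}(0)$. We have $1\le\lambda(f)\le m$.

If the graph has a $d$-regular subgraph, then uniform vectors on its two sides give $\lambda(f)\ge d$. Hence $\lambda(\XOR_m)=m$. For odd $m$, the two middle layers of the cube give $\lambda(\MAJ_m)\ge(m+1)/2$.

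A \emph{cut} of a rooted tree is a set of nodes that meets every root-to-leaf path exactly once.

\subsection{Boolean Formulas}

Formulas have binary $\wedge$ and $\vee$ gates and literals at the leaves, and their size is the number of leaves. Monotone formulas have no negated literals. We use the classical bounds
\[\Lf(\XOR_m)\le\tfrac98m^2,\qquad\Df(\XOR_m)\le2\lceil\log m\rceil,\]
and the fact that $\Lf(g)=\Theta(2^n/\log n)$ for almost all functions $g$ of $n$ variables; see~\cite{Juk12}. None of these is needed for Theorem~\ref{thm:main}.

\subsection{Karchmer--Wigderson Games}

A protocol is a binary tree whose leaves are labeled by answers. Each internal node belongs to one player, who chooses a child as a function of his or her input. For a node $v$, let $\cX_v$ and $\cY_v$ be the sets of Alice's and Bob's inputs that are consistent with the path to $v$. At Alice's node the two children partition $\cX_v$ and inherit $\cY_v$. At Bob's node the roles are exchanged.

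Our proof uses no special property of $\KW_g$, so we allow any inner game. A \emph{game} $\cR$ consists of disjoint nonempty finite sets $\Omega_0,\Omega_1$ and a nonempty set of valid answers for each pair formed by an element of $\Omega_0$ and an element of $\Omega_1$. In $\KW_g$, we have $\Omega_c=g^{-1}(c)$. For a monotone $g$, the game $\KW_g^+$ has the same sets, and $j$ is valid for $x\in\Omega_1$, $y\in\Omega_0$ if $x_j=1$ and $y_j=0$. By~\cite{KW90}, $\Lf(\KW^+_g)=\Lf_+(g)$ and $\CC(\KW^+_g)=\Df_+(g)$.

For $A\subseteq\Omega_c$ and $B\subseteq\Omega_{1-c}$, let $\Lf(A,B)$ and $\CC(A,B)$ be the least number of leaves and the least depth of a protocol for $\cR$ when one player's input lies in $A$ and the other's in $B$. It does not matter which player holds which set. We put $\Lf(A,B)=0$ if either set is empty. The function $\Lf(A,B)$ is monotone and subadditive in each argument, because a player can begin by naming the part that contains his or her input.

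The analogue for depth is the following. If $B=B_1\cup\dots\cup B_K$, where $A$ and all $B_k$ are nonempty, then
\begin{equation}\label{eq:kraft}
2^{\CC(A,B)}\le2\sum_k2^{\CC(A,B_k)}.
\end{equation}
Indeed, put $d=\lceil\log\sum_k2^{\CC(A,B_k)}\rceil$. By Kraft's inequality, the holder of $B$ can name $k$ using a prefix code with lengths $d-\CC(A,B_k)$, which gives a protocol of depth at most $d$.

For $a\in\{0,1\}^m$, the \emph{block} of $a$ is $\cB(a)=\Omega_{a_1}\times\dots\times\Omega_{a_m}$. In the strong composition $\KW_f\circledast\cR$, Alice gets $X\in\cB(a)$ for some $a\in f^{-1}(1)$, and Bob gets $Y\in\cB(b)$ for some $b\in f^{-1}(0)$. They must name a row $i$ with $a_i\ne b_i$, together with a valid answer for $X_i$ and $Y_i$. For a node $v$ of a protocol for this problem, write
\[\cX_v(a)=\cX_v\cap\cB(a),\qquad\cY_v(b)=\cY_v\cap\cB(b).\]

\begin{lemma}\label{lem:restrict}
Let $v$ be a node of a protocol for $\KW_f\circledast\cR$, and let $(a,b)\in E_f$ have direction $i$. Suppose that $A=\proj_i\cX_v(a)$ and $B=\proj_i\cY_v(b)$ are nonempty. Then $\Lf(A,B)$ is at most the number of leaves in the subtree of $v$ that name row $i$, and $\CC(A,B)$ is at most the depth of this subtree.
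\end{lemma}

\begin{proof}
Given $x\in A$, Alice picks a fixed $X\in\cX_v(a)$ with $X_i=x$. Given $y\in B$, Bob picks a fixed $Y\in\cY_v(b)$ with $Y_i=y$. They run the protocol from $v$. Since $a$ and $b$ differ only in coordinate $i$, the leaf they reach names row $i$ and gives a valid answer for $x$ and $y$. Delete the subtrees that are never reached, and contract the nodes left with one child.
\end{proof}

The next lemma cuts a protocol into few small pieces. It is the protocol form of a decomposition of formulas used in shrinkage proofs~\cite{IMZ19,Tal14}.

\begin{lemma}\label{lem:cut}
Let $\ell\ge1$, and suppose that a communication problem has a protocol with $S>\ell/2$ leaves. Then it has a protocol with a cut of at most $6S/\ell-2$ nodes, such that the subtree of each node of the cut has at most $\ell$ leaves.
\end{lemma}

\begin{proof}
We use induction on $S$. If $S\le\ell$, the root alone is such a cut.

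Let $S>\ell$, and write $|v|$ for the number of leaves in the subtree of $v$. Walk down from the root, always to the larger child. Let $v$ be the last node of the walk with $S-|v|\le\ell$.

In the new protocol, Alice first says whether her input is in $\cX_v$. If it is, Bob says whether his input is in $\cY_v$. After either negative answer, the old protocol does not reach $v$. The players then run it with the subtree of $v$ deleted, which leaves at most $\ell$ leaves. These two branches contribute two nodes to the cut. After two positive answers, the players continue from $v$. (If $v$ is the root, we omit both questions.)

If $|v|\le\ell$, add $v$ to the cut, which then has at most $3\le6S/\ell-2$ nodes. Otherwise, let $v_1$ be the next node of the walk and $v_2$ its sibling. Then $|v_1|>\ell/2$ and $S-|v_1|>\ell$. Apply the induction hypothesis to the subtree of $v_1$. If $|v_2|>\ell/2$, apply it to the subtree of $v_2$ as well, for a total of at most $2+6|v|/\ell-4\le6S/\ell-2$ nodes. If not, add $v_2$ to the cut, for a total of at most $3+6|v_1|/\ell-2<6S/\ell-5$ nodes.
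\end{proof}

\subsection{Submeasures and Covers}

A \emph{submeasure} on a finite set $V$ is a monotone subadditive function $\nu$ on the subsets of $V$ that is zero on $\varnothing$ and positive elsewhere. The \emph{odds} against a nonempty set $Z\subseteq V$ are
\[\rho(Z)=\frac{\nu(V\setminus Z)}{\nu(Z)}.\]
We first prove an inequality for fractional covers of one set.

\begin{lemma}\label{lem:one}
Let $\nu$ be a submeasure on a nonempty finite set $V$. Let $Z_1,\dots,Z_K\subseteq V$ be nonempty, and let $r_1,\dots,r_K\ge1$ be reals such that
\begin{equation}\label{eq:fractional}
\sum_{k\colon x\in Z_k}\frac1{r_k}\ge1\qquad\text{for every }x\in V.
\end{equation}
Then
\[\sum_{k=1}^K\frac1{r_k+\rho(Z_k)}\ge1.\]
\end{lemma}

\begin{proof}
We use induction on $K$. For $K=0$ the hypothesis cannot hold. Put $\rho_j=\rho(Z_j)$ and $w_j=1/(r_j+\rho_j)$. We may assume that all $w_j<1$.

We will choose an index $k$ and build an instance of the lemma on some of the indices $j\ne k$. Its terms $w'_j$ will satisfy
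\begin{equation}\label{eq:step}
1/w'_j\ge(1-w_k)/w_j.
\end{equation}
The induction hypothesis then gives $\sum_jw_j\ge w_k+(1-w_k)\sum_jw'_j\ge1$.

\emph{Case 1: $r_k=1$ for some $k$.} Since $w_k<1$, the set $V'=V\setminus Z_k$ is nonempty, and
\[\frac1{1-w_k}=1+\frac{\nu(Z_k)}{\nu(V')}.\]
Restrict $\nu$ to $V'$, replace each $Z_j$ by $Z'_j=Z_j\cap V'$, discard the empty sets, and keep the numbers $r_j$. Condition~\eqref{eq:fractional} holds on $V'$.

Fix a remaining index $j$ and put $\tau=\nu(Z_j)+\nu(V'\setminus Z_j)$. Subadditivity and monotonicity give $\tau\ge\nu(V')$, and therefore
\[\nu(Z_j)+\nu(V\setminus Z_j)\le\tau+\nu(Z_k)\le\frac{\tau}{1-w_k}.\]
Divide by $\nu(Z_j)$ and use $\nu(Z'_j)\le\nu(Z_j)$. We get $(1-w_k)(1+\rho_j)\le1+\rho'_j$, where $\rho'_j$ denotes the odds against $Z'_j$ in $V'$. Adding the inequality $(1-w_k)(r_j-1)\le r_j-1$ gives~\eqref{eq:step}.

\emph{Case 2: all $r_j>1$.} Choose $k$ that maximizes $r_kw_k$. Discard $Z_k$, keep $V$ and the other sets, and put
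\[r'_j=\max\{1,\,(1-1/r_k)\,r_j\}.\]
For each $x\in V$, the remaining sets that contain $x$ satisfy $\sum1/r_j\ge1-1/r_k>0$. Either one of them has $r'_j=1$, or all their terms $1/r_j$ are divided by $1-1/r_k$. In both cases~\eqref{eq:fractional} holds for the numbers $r'_j$. Finally, by the choice of $k$,
\[\frac1{w'_j}\ge\frac1{w_j}-\frac{r_j}{r_k}=\frac1{w_j}\Bigl(1-\frac{r_jw_j}{r_k}\Bigr)\ge\frac{1-w_k}{w_j}.\qedhere\]
\end{proof}

Now let $V_1,\dots,V_m$ be nonempty finite sets, each with a submeasure, and let $\rho_i$ denote the odds in $V_i$. The \emph{deficiency} of a nonempty set $Z\subseteq V_1\times\dots\times V_m$ is
\[R(Z)=1+\sum_{i=1}^m\rho_i(\proj_iZ).\]

\begin{lemma}[Covering inequality]\label{lem:cover}
If nonempty sets $Z_1,\dots,Z_K$ cover $V_1\times\dots\times V_m$, then
\[\sum_{k=1}^K\frac1{R(Z_k)}\ge1.\]
\end{lemma}

\begin{proof}
We use induction on $m$. Put $r_k=1+\sum_{i<m}\rho_i(\proj_iZ_k)$. We claim that the sets $\proj_mZ_k\subseteq V_m$ and the numbers $r_k$ satisfy~\eqref{eq:fractional}. For $m=1$ this holds because the sets cover $V_1$. For $m>1$, fix $x\in V_m$ and take the sets $Z_k$ with $x\in\proj_mZ_k$. Their projections to the first $m-1$ coordinates cover $V_1\times\dots\times V_{m-1}$, so the induction hypothesis gives the claim. Now apply Lemma~\ref{lem:one}.
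\end{proof}

For additive $\nu$, the inequality follows from the union bound for the product measure. If $\nu$ equals $1$ on all nonempty sets, it follows from Hall's marriage theorem. The general statement is in the spirit of rounding a fractional assignment of jobs to machines~\cite{LST90}.

\section{Proof of the Main Result}

We prove Theorem~\ref{thm:main} for an arbitrary inner game. The case $\cR=\KW_g$ is the statement in the introduction.

\begin{theorem}\label{thm:general}
For every non-constant $f\colon\{0,1\}^m\to\{0,1\}$ and every game $\cR$,
\begin{align}
\Lf(\KW_f\circledast\cR)&\ge\tfrac1{24}\,\lambda(f)^2\,\Lf(\cR),\label{eq:size}\\
\CC(\KW_f\circledast\cR)&\ge\CC(\cR)+2\log\lambda(f)-3\log\log(2m)-6.\label{eq:depth}
\end{align}
\end{theorem}

\begin{proof}[Proof of Corollary~\ref{cor:xor}]
The lower bounds follow from $\lambda(\XOR_m)=m$. For the upper bounds, use the obvious protocol. At each leaf of a protocol for $\KW_{\XOR_m}$, the players know a row $i$ and the values $a_i\ne b_i$. They can therefore continue with an optimal protocol for $\KW_g$.
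\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mon}]
We use the reduction of~\cite{KRW95,RMNPR24}. Given inputs for $\KW_f\circledast\KW_g^+$, Alice replaces each of her rows in $g^{-1}(0)$ by $0^n$. Bob replaces each of his rows in $g^{-1}(1)$ by $1^n$. The values of $g$ do not change. A protocol for $\KW^+_{f\diamond g}$ now finds an entry where Alice has $1$ and Bob has $0$. Neither player replaced that row, so the entry is a valid answer to the original problem. Apply Theorem~\ref{thm:general} with $\cR=\KW_g^+$.
\end{proof}

\subsection{Proof Overview}

In Khrapchenko's argument, each string $a$ goes to one child at each of Alice's nodes. Here $a$ stands for a whole block, which the protocol may split. We therefore let $a$ go to both children, with weights that add up to its current weight. The covering inequality allows us to do this so that a piece of the block with deficiency $R$ has weight at most $1/R$.

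For the size bound, we stop at subtrees with at most $\Lf(\cR)$ leaves. Consider an edge $(a,b)$ of direction $i$ at such a subtree. If the subtree has few leaves naming row $i$, then the inner game on the $i$-th projections is easy. There are two possible reasons. Either both players have lost a hard part of their sets, or one of them has kept only an easy part.

We express this by giving the two endpoints costs whose product is at least $1$. The total cost at $a$, over all directions, is at most twice its deficiency. In the Cauchy--Schwarz inequality this cost cancels against the small weight of $a$. Thus each subtree behaves like a single leaf in Khrapchenko's argument, up to a factor of $2$, and there must be $\Omega(\lambda(f)^2)$ subtrees.

For the depth bound we cannot count leaves, since $\Df(g)$ may exceed $\log\Lf(g)$. We instead follow each edge until one of its two projections loses an element. Kraft's inequality limits the number of edges at one vertex that can survive to a shallow subtree.

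\subsection{Proof}

Fix $f$ and $\cR$, write $\lambda=\lambda(f)$, and fix vectors $\alpha,\beta$ that attain the maximum in~\eqref{eq:lambda}. A choice of submeasures $\nu_0$ on $\Omega_0$ and $\nu_1$ on $\Omega_1$ defines the deficiency $R$ on every block. We put $1/R(\varnothing)=0$.

\begin{lemma}\label{lem:weights}
Fix $\nu_0,\nu_1$ and a protocol for $\KW_f\circledast\cR$. There are nonnegative weights $P_v(a)$ and $Q_v(b)$, for all nodes $v$, all $a\in f^{-1}(1)$, and all $b\in f^{-1}(0)$, with the following properties.
\begin{enumerate}
\item All weights at the root equal $1$.
\item If Alice owns $v$ and its children are $u,u'$, then $P_v=P_u+P_{u'}$ and $Q_v=Q_u=Q_{u'}$. If Bob owns $v$, the same holds with $P$ and $Q$ exchanged.
\item $P_v(a)\le1/R(\cX_v(a))$ and $Q_v(b)\le1/R(\cY_v(b))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $a$. For $Z\subseteq\cB(a)$, let $w(Z)$ be the minimum of $\sum_k1/R(Z_k)$ over all covers of $Z$ by subsets $Z_k$ of $\cB(a)$. Then $w$ is subadditive and $w(Z)\le1/R(Z)$. By Lemma~\ref{lem:cover}, $w(\cB(a))\ge1$.

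Define $P_v(a)$ from the root down, starting with $1$ and maintaining $P_v(a)\le w(\cX_v(a))$. At Bob's node, copy the weight to both children. At Alice's node, we have $P_v(a)\le w(\cX_u(a))+w(\cX_{u'}(a))$, so the weight can be split between the children as required. Bob's weights are defined in the same way.
\end{proof}

Given such weights, put
\[p_v=\sum_a\alpha_a^2P_v(a),\qquad q_v=\sum_b\beta_b^2Q_v(b).\]
By the first two properties, every cut $C$ satisfies
\begin{equation}\label{eq:unit}
\sum_{v\in C}P_v(a)Q_v(b)=1\quad\text{for all }a,b,\qquad\text{and hence}\qquad\sum_{v\in C}p_vq_v=1.
\end{equation}
By the Cauchy--Schwarz inequality, every subset $C'$ of a cut satisfies
\begin{equation}\label{eq:cs}
\sum_{v\in C'}\sqrt{p_vq_v}\le\sqrt{|C'|}.
\end{equation}

\paragraph{The size bound.}
Put $\ell=\Lf(\cR)$, and take the weights for the submeasures
\[\nu_c(A)=\Lf(A,\Omega_{1-c}),\qquad A\subseteq\Omega_c.\]
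Note that $\nu_c(\Omega_c)=\ell$. The costs in the next proof are used as in the weighted adversary method~\cite{LLS06}.

\begin{lemma}\label{lem:piece}
If the subtree of $v$ has at most $\ell$ leaves, then
\[\sum_{(a,b)\in E_f}\alpha_a\beta_b\,P_v(a)Q_v(b)\le2\sqrt{p_vq_v}.\]
\end{lemma}

\begin{proof}
We consider only strings of positive weight at $v$. Their sets $\cX_v(a)$ and $\cY_v(b)$ are nonempty. Let $s_i$ be the number of leaves in the subtree that name row $i$, so that $\sum_is_i\le\ell$. For a string $a$ and a row $i$, put $A=\proj_i\cX_v(a)$ and
\[\sigma_{a,i}=\nu_{a_i}(A),\qquad\delta_{a,i}=\nu_{a_i}(\Omega_{a_i}\setminus A),\qquad\kappa_{a,i}=\frac{s_i+\delta_{a,i}}{\sigma_{a,i}}.\]
Define $\sigma_{b,i}$, $\delta_{b,i}$, and $\kappa_{b,i}$ in the same way from $B=\proj_i\cY_v(b)$.

We first bound the total cost at a vertex. Write $R=R(\cX_v(a))=1+\sum_i\delta_{a,i}/\sigma_{a,i}$. By subadditivity, $\ell\le\sigma_{a,i}+\delta_{a,i}$, so $\ell/\sigma_{a,i}\le R$. Therefore
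\begin{equation}\label{eq:cost}
\sum_i\kappa_{a,i}\le\sum_i\frac{s_i}{\ell}\,R+(R-1)\le2R\le\frac2{P_v(a)}.
\end{equation}
Likewise, $\sum_i\kappa_{b,i}\le2/Q_v(b)$.

Next, let $(a,b)$ be an edge of direction $i$. By subadditivity, monotonicity, and Lemma~\ref{lem:restrict},
\[\sigma_{a,i}=\Lf(A,\Omega_{b_i})\le\Lf(A,B)+\Lf(\Omega_{a_i},\Omega_{b_i}\setminus B)\le s_i+\delta_{b,i}.\]
Symmetrically, $\sigma_{b,i}\le s_i+\delta_{a,i}$. Multiplying these two inequalities gives $\kappa_{a,i}\kappa_{b,i}\ge1$.

Let $i$ denote the direction of the edge being summed over. Each vertex has at most one edge of each direction, so the Cauchy--Schwarz inequality and~\eqref{eq:cost} give
\begin{align*}
\sum_{(a,b)\in E_f}\alpha_a\beta_bP_v(a)Q_v(b)
&\le\sum_{(a,b)\in E_f}\bigl(\alpha_aP_v(a)\sqrt{\kappa_{a,i}}\bigr)\bigl(\beta_bQ_v(b)\sqrt{\kappa_{b,i}}\bigr)\\
&\le\Bigl(\sum_a\alpha_a^2P_v(a)^2\sum_i\kappa_{a,i}\Bigr)^{1/2}\Bigl(\sum_b\beta_b^2Q_v(b)^2\sum_i\kappa_{b,i}\Bigr)^{1/2}\\
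&\le\sqrt{2p_v}\,\sqrt{2q_v}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of~\eqref{eq:size}]
Let $S=\Lf(\KW_f\circledast\cR)$. Lemma~\ref{lem:restrict}, applied to the root and any edge, gives $S\ge\ell$. By Lemma~\ref{lem:cut}, some protocol has a cut $C$ of at most $6S/\ell$ nodes whose subtrees have at most $\ell$ leaves each. Take the weights for this protocol. By~\eqref{eq:unit}, Lemma~\ref{lem:piece}, and~\eqref{eq:cs},
\[\lambda=\sum_{v\in C}\sum_{(a,b)\in E_f}\alpha_a\beta_bP_v(a)Q_v(b)\le2\sum_{v\in C}\sqrt{p_vq_v}\le2\sqrt{6S/\ell}.\]
Thus $S\ge\lambda^2\ell/24$.
\end{proof}

\paragraph{The depth bound.}
Put $D=\CC(\cR)$ and $H=\sum_{r=1}^{m+1}1/r$. Fix a protocol for $\KW_f\circledast\cR$ of optimal depth $\Delta$. This time, take the weights for the submeasures that equal $1$ on all nonempty sets.

Say that row $i$ is \emph{full} for $a$ at $v$ if $\proj_i\cX_v(a)=\Omega_{a_i}$, and similarly for $b$. The third property in Lemma~\ref{lem:weights} now says:
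\begin{equation}\label{eq:nonfull}
\text{if at least $r$ rows are not full for $a$ at $v$, then }P_v(a)\le\frac1{r+1}.
\end{equation}
The same holds for $b$ and $Q_v(b)$. An edge $(a,b)$ of direction $i$ is \emph{intact} at $v$ if row $i$ is full for both $a$ and $b$ at $v$.

\begin{lemma}\label{lem:star}
Suppose that the subtree of $v$ has depth at most $h$ and that $P_v(a)>0$. Then at most $2^{h-D+2}H/P_v(a)$ edges at $a$ are intact at $v$. The same holds for $b$ and $Q_v(b)$.
\end{lemma}

\begin{proof}
By symmetry it suffices to treat $a$. Put $P=P_v(a)$, and let $I$ be the set of directions of the edges at $a$ that are intact at $v$. For $i\in I$, let $b^i$ be the other endpoint of the edge of direction $i$.

Form a tree $T$ from the subtree of $v$ as follows. At Bob's nodes keep both children. At Alice's nodes keep only one child, one in which $a$ has the larger weight. For $z\in T$, let $j(z)$ and $k(z)$ count the moves of Alice and of Bob on the path from $v$ to $z$. Then $P_z(a)\ge2^{-j(z)}P$, and the subtree of $z$ in the protocol has depth at most $h-j(z)-k(z)$.

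Fix $i\in I$. On each path of $T$ from $v$ to a leaf, consider the last node at which row $i$ is full for $a$. It is either a leaf or one of Alice's nodes, so these last nodes form a cut of $T$. Let $T_i$ consist of the nodes $z$ of this cut with $\cY_z(b^i)\ne\varnothing$.

Every $Y\in\cY_v(b^i)$ determines a path in $T$, and the edge is intact at $v$. Hence the sets $\proj_i\cY_z(b^i)$ for $z\in T_i$ cover $\Omega_{1-a_i}$. By Lemma~\ref{lem:restrict} and~\eqref{eq:kraft},
\[2^D\le2\sum_{z\in T_i}2^{h-j(z)-k(z)}.\]
Choose a random path in $T$ by tossing a fair coin at each of Bob's nodes. It visits $z$ with probability $2^{-k(z)}$. Summing over $i\in I$, we get
\begin{equation}\label{eq:path}
|I|\,2^D\le2^{h+1}\;\mathbb{E}\Bigl[\,\sum_{i\in I}\ \sum_{z\in T_i\text{ on the path}}2^{-j(z)}\Bigr].
\end{equation}

We bound the sum in brackets for every path. Each $i$ contributes at most one term. The leaf of the path can belong to $T_i$ only if it names row $i$, so it contributes at most $1$ in total.

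List the other terms in the order of their nodes along the path, and let $z$ be the node of the $r$-th term. At the child of $z$ in $T$, at least $r$ rows are not full for $a$. By~\eqref{eq:nonfull}, $2^{-j(z)-1}P\le1/(r+1)$. The sum is therefore at most
\[1+\frac2P\sum_{r=1}^m\frac1{r+1}\le\frac{2H}P.\]
Substituting this into~\eqref{eq:path} proves the lemma.
\end{proof}

\begin{proof}[Proof of~\eqref{eq:depth}]
If $D=0$, the claim follows from~\eqref{eq:size}, because $2^\Delta\ge\lambda^2/24$. Assume that $D\ge1$, and put $t=\Delta-D$.

All edges are intact at the root. By Lemma~\ref{lem:restrict}, an edge can be intact only at a node whose subtree has depth at least $D$. Such a node is internal and has depth at most $t$. Say that an edge \emph{breaks} at $u$ if it is intact at the parent of $u$ but not at $u$. The nodes at which a given edge breaks form a cut, so~\eqref{eq:unit} gives
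\[\lambda=\sum_uM_u,\qquad\text{where}\quad M_u=\sum_{(a,b)\text{ breaks at }u}\alpha_a\beta_bP_u(a)Q_u(b).\]

Let the parent $v$ of $u$ have depth $k\le t$. Suppose that Bob owns $v$; the other case is symmetric. Consider the edges that break at $u$ and whose endpoints have positive weights at $u$. They are intact at $v$, and $P_u=P_v$. By Lemma~\ref{lem:star} with $h=\Delta-k$, at most $2^{t-k+2}H/P_u(a)$ of them meet a given $a$. Alice's sets do not change between $v$ and $u$, so the direction of each such edge $(a,b)$ is not full for $b$ at $u$. By~\eqref{eq:nonfull}, at most $1/Q_u(b)$ of them meet a given $b$. The Cauchy--Schwarz inequality gives
\[M_u\le\sqrt{2^{t-k+2}H\,p_u}\cdot\sqrt{q_u}.\]

There are at most $2^{k+1}$ nodes of depth $k+1$, and they form a subset of a cut. By~\eqref{eq:cs}, their total contribution is at most $\sqrt{2^{t+3}H}$. Summing over $k=0,\dots,t$ and squaring, we obtain
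\[\lambda^2\le(t+1)^2\,2^{t+3}H.\]
If $t\ge2\log\lambda$, there is nothing to prove. Otherwise $t+1\le2\log(2m)$, since $\lambda\le m$. Also $H\le2\log(2m)$. Hence $\lambda^2\le2^{t+6}\log^3(2m)$, which is~\eqref{eq:depth}.
\end{proof}

\end{document}
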